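\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propagation}{Propagation Property}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}(\C_p)}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{On the periodic components of $p$-adic Fatou sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}
Throughout, $p$ is a prime and $R$ is a rational function of degree
$d \ge 2$ over $\C_p$. It acts on the projective line $\pp$, which carries
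the chordal distance $\Delta$. The \emph{orbit} of a set $X$ is
$\bigcup_{n \ge 0} R^n(X)$. The \emph{Fatou set} $F(R)$ is the union of the
open sets whose orbit misses at least three points.

Over $\C$, the periodic components of the Fatou set are classified by looking
at the limits of sequences of iterates; see \cite[Ch.~7]{Bea}. Over $\C_p$
the line is neither connected nor locally compact, and J.~Rivera-Letelier
\cite{RL3} obtained the classification by another method, through the action
of $R$ on a real tree. The purpose of this note is to give a short proof of
his theorem by limits of iterates. It takes place entirely in $\pp$ and
assumes only elementary facts about rational functions.

\subsection{Components.}
We use the definitions of \cite{RL3}. A \emph{closed ball} is a M\"obius
image of $\{|z| \le 1\}$, and an \emph{open ball} is the complement of a
closed ball. An \emph{open affinoid} is what remains of $\pp$, if nonempty,
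after removing finitely many closed balls (at least one). The \emph{analytic
component} of a point $x$ in an open set $U$ is the union of the open
affinoids $X$ with $x \in X \subset U$.

\begin{definition}
Call an open affinoid \textbf{admissible} if its orbit misses at least three
points. The \textbf{component of $F(R)$} at $x \in F(R)$ is the union $C$ of
the admissible affinoids containing $x$. It is \textbf{periodic} if
$R^m(C) = C$ for some $m \ge 1$.
\end{definition}

\subsection{The classification.}
Let $a$ be an attracting periodic point. Its \emph{basin} is the open set on
which $\Delta(R^n(z), R^n(a)) \to 0$, and its \emph{immediate basin} is the
analytic component of $a$ in the basin. A point is \emph{recurrent} if a
subsequence of its iterates converges to it. The interior $\ce(R)$ of the set
of recurrent points is the \emph{domain of quasi-periodicity}.

\begin{thmA}[Rivera-Letelier]
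Every periodic component $C$ of $F(R)$ is of one of the following kinds.
\begin{enumerate}
\item[1.] The immediate basin of an attracting periodic point.
\item[2.] An analytic component of $\ce(R)$.
\end{enumerate}
\end{thmA}

The proof in \cite{RL3} has two halves. A fixed point theorem in the $p$-adic
hyperbolic space of \cite{RL2} shows that $C$ meets a set of one of these
kinds. That $C$ does not extend beyond this set comes from the structure
theorems of \cite{RL1} for basins and for $\ce(R)$, and from a study of
repelling periodic points in hyperbolic space. There are later versions over
more general fields, in which the second alternative is that the return map
is a bijection; see \cite[\S 2.3]{FRL}, J.~Kiwi's appendix to \cite{DF} (for
tame maps), and \cite[Ch.~9]{Be2}. They rest on the dynamics of $R$ on the
Berkovich line.

None of this is used below. On the other hand, our argument uses the local
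compactness of the finite extensions of $\Q_p$, and it does not recover the
description of the shape of the components given in \cite{RL1}.

\subsection{A propagation property for the iterates.}
Both halves are obtained from one analogue of Vitali's theorem. We count the
identity among the iterates of $R$.

\begin{propagation}
Let $X$ be an admissible affinoid. For $k \ge 1$, let each of $u_k$ and $v_k$
be an iterate of $R$ or a constant map. Suppose that
$\Delta(u_k, v_k) \to 0$ at every point of a set having an accumulation point
in $X$. Then $\Delta(u_k, v_k) \to 0$ uniformly on every closed ball
contained in $X$.
\end{propagation}

Given this, we follow the images of small discs in $C$. If for some disc they
become arbitrarily small, the times at which the diameter reaches a new low
lead to an attracting point. Otherwise orbits are relatively compact, and a
sequence of iterates converges to the identity.

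Several ingredients are borrowed. The distinction between constant and
nonconstant limits, and the use of the times $n_{k+1} - n_k$, come from the
complex proof of Fatou and Cremer \cite[Ch.~7]{Bea}. Part~1 of
Corollary~\ref{component} is a case of L.-C.~Hsia's criterion \cite{Hs}.
Proposition~\ref{vitali} is in the tradition of Krasner's analytic
continuation and is close to the Montel theorems of \cite{FKT} and \cite{RV},
which are set in Berkovich spaces. R.~Benedetto \cite{Be1} used local
compactness to control orbits of discs. Approximation by a map with algebraic
coefficients is, as we recall it, how \cite{RL1} shows that a wandering disc
has arbitrarily small images. We claim no novelty for these steps. What we
have not seen elsewhere is the count in Lemma~\ref{bounded}, and the
deduction of Theorem~A from the Propagation Property.

\section{Preliminaries.}
For the background recalled in Sections~\ref{line} and~\ref{rational}, see
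\cite[Chs.~2 and~5]{Si}.

\subsection{The chordal distance.}\label{line}
Write $\|V\|$ for the maximum norm on $\C_p^2$ and $V \wedge W$ for the
determinant. Then
$$
\Delta([V],[W]) = \frac{|V \wedge W|}{\|V\| \, \|W\|}
$$
is a complete ultrametric on $\pp$, bounded by $1$. If $\co_p$ denotes the
ring of integers, $PGL(2,\co_p)$ acts transitively and by isometries. We have
$\Delta(w,\infty) = 1/\max\{1,|w|\}$, and for $M \ge 1$,
\begin{equation}\label{compare}
M^{-2}|w - w'| \le \Delta(w,w') \le |w - w'|
\qquad \text{if } |w|, |w'| \le M.
\end{equation}

Diameters are always chordal. A \emph{disc} is a set
$\{z \mid \Delta(z,a) \le r\}$ with $r \in |\C_p^*|$ and $r < 1$. It is a
closed ball of diameter $r$, and each of its points is a center.

\subsection{Rational functions.}\label{rational}
We use two standard facts.

\smallskip\noindent
(a) Let $r \in |\C_p^*|$. A nonconstant rational function with no pole in
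$\{|z| \le r\}$ is given there by its Taylor series $\sum c_j z^j$, and maps
this ball onto $\{|w - c_0| \le \max_{j \ge 1} |c_j| r^j\}$. Composing with
isometries, we see that the image of a disc under a nonconstant rational
function is a disc whenever it has diameter less than $1$.

\smallskip\noindent
(b) Let $a$ be a fixed point of a rational function, with multiplier
$\lambda$. If $|\lambda| < 1$, that is, if $a$ is \emph{attracting}, then all
orbits starting near $a$ converge to $a$. If $|\lambda| \ge 1$, the function
multiplies distances by $|\lambda|$ on a neighborhood of $a$.

\begin{lemma}\label{elementary}
Let $f \in \C_p(z)$ have degree at least two.
\begin{enumerate}
\item[1.] If $\Delta(f(b_k), b_k) \to 0$, then a subsequence of $(b_k)$
converges to a fixed point of $f$.
\item[2.] For each $\delta \in (0,1)$ there is a rational function $g$, with
coefficients algebraic over $\Q_p$, such that $\Delta(f,g) \le \delta$ on
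$\pp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $f$ to a pair $H$ of coprime homogeneous forms over $\co_p$. If $c > 0$
is the absolute value of their resultant, then $c \le \|H(V)\| \le 1$
whenever $\|V\| = 1$.

\smallskip
$1.-$ Factor the nonzero form $H(V) \wedge V$ as
$\gamma \prod_i V \wedge W_i$, with $\|W_i\| = 1$. The $[W_i]$ are the fixed
points of $f$, and $\Delta(f(z),z) \ge |\gamma| \prod_i \Delta(z,[W_i])$.

\smallskip
$2.-$ Move each coefficient of $H$ by at most $c\delta$, so as to get a pair
$G$ with algebraic coefficients. For $\|V\| = 1$ we have
$\|G(V) - H(V)\| \le \delta \|H(V)\|$. Hence $\|G(V)\| = \|H(V)\|$ and
$|H(V) \wedge G(V)| \le \delta \|H(V)\|^2$.
\end{proof}

\subsection{Open affinoids and the maximum principle.}\label{affinoids}
Let $X$ be an open affinoid, and take a coordinate in which $\infty \in X$.
Two balls of $\C_p$ are nested or disjoint, so the complement of $X$ is a
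disjoint union of closed balls $D_1, \ldots, D_q \subset \C_p$, the
\emph{holes} of $X$. For the same reason, the union of two open affinoids
with a common point is an open affinoid or $\pp$. So the analytic components
of an open set $U \ne \pp$ partition $U$.

Let $D = \{|z - a| \le r\}$ be a hole and $h \ne 0$ a rational function.
Factoring $h$, we find that \emph{just outside $D$}, meaning for $|z - a|$
slightly greater than $r$,
\begin{equation}\label{slope}
|h(z)| = \mathrm{const} \cdot |z - a|^{\nu},
\end{equation}
where $\nu$ is the number of zeros minus the number of poles of $h$ in $D$.
Let $|h|_D$ be the limit of $|h(z)|$ as $|z - a|$ decreases to $r$. Then
$|\cdot|_D$ is an ultrametric absolute value on $\C_p(z)$, and
$|z - b|_D = \max\{|a - b|, r\}$. The next lemma is classical.

\begin{lemma}\label{maximum}
If $\phi \in \C_p(z)$ has no pole in $X$, then
$\sup_X |\phi| = \max_i |\phi|_{D_i}$.
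\end{lemma}

\begin{proof}
The points just outside a hole lie in $X$, which gives $\ge$. Suppose that
$|\phi(y)| > \max_i |\phi|_{D_i}$ for some $y \in X$, and put
$h = 1 - \phi/\phi(y)$. Then $|h| = 1$ just outside each hole. By
\eqref{slope}, $h$ has as many zeros as poles in each hole, and therefore
also in $X$. But in $X$ it has a zero and no pole.
\end{proof}

\section{Propagation of convergence.}
In this section we prove the Propagation Property. Section~\ref{sec vitali}
treats bounded functions, Section~\ref{sec bounded} makes the iterates
bounded, and the two are combined in Section~\ref{sec propagation}.

\subsection{Bounded sequences.}\label{sec vitali}

\begin{proposition}\label{vitali}
Let $\phi_k$ be rational functions with $|\phi_k| \le M$ on an open affinoid
$X$. Suppose that $\phi_k \to 0$ at every point of a set $S$ having an
accumulation point $s \in X$. Then $\phi_k \to 0$ uniformly on every closed
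ball $B \subset X$.
\end{proposition}

\begin{proof}
It suffices to treat the case $s \notin B$. Indeed, the open set
$X \setminus B$ is nonempty, because an open ball is not a finite union of
closed balls. If $s \in B$, we apply that case first to a closed ball
$B' \subset X \setminus B$, and then to $B$, with $B'$ in place of $S$.

Choose the coordinate so that $s = 0$ and
$B = \{|z| \ge 1\} \cup \{\infty\}$. The holes $D_i = \{|z - a_i| \le r_i\}$
then satisfy $r_i < |a_i| < 1$. Number them so that
$|a_1| \ge \cdots \ge |a_q|$, and fix $\e > 0$.

\smallskip
$1.-$ The number
$$
|1 - a_j/z|_{D_i} = \max\{|a_i - a_j|, r_i\}/|a_i|
$$
is less than $1$ for $j = i$, and at most $1$ for $j > i$. So if positive
integers $e_1, \ldots, e_q$ are chosen in this order, each large enough, then
$|\prod_j (1 - a_j/z)^{e_j}|_{D_i} \le \e$ for all $i$. Put $N = \sum e_j$,
take distinct points $s_1, \ldots, s_N$ of $S$ with $|s_l| < |a_q|$, and set
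$$
\psi(z) = \frac{(z - a_1)^{e_1} \cdots (z - a_q)^{e_q}}
               {(z - s_1) \cdots (z - s_N)}.
$$
As $|z - s_l|_{D_i} = |z|_{D_i}$, we have $|\psi|_{D_i} \le \e$ for all $i$.
On $B$ we have $|\psi| = 1$.

\smallskip
$2.-$ Let $c_l$ be the residue of $\psi$ at $s_l$, and put
$$
\eta_k(z) = \sum_{l=1}^N \frac{c_l \, \phi_k(s_l)}{z - s_l},
$$
so that $\phi_k \psi - \eta_k$ has no pole in $X$. Since
$\phi_k(s_l) \to 0$, for large $k$ we have $|\eta_k| \le M\e$ on $B$ and
$|\eta_k|_{D_i} \le M\e$ for all $i$. Also $|\phi_k \psi|_{D_i} \le M\e$. By
Lemma~\ref{maximum}, $|\phi_k \psi - \eta_k| \le M\e$ on $X$. Hence
$|\phi_k| = |\phi_k \psi| \le M\e$ on $B$ for large $k$.
\end{proof}

\subsection{Bounding the iterates.}\label{sec bounded}

\begin{lemma}\label{bounded}
For each admissible affinoid $X$ there is $M \ge 1$ with the following
property. If each of $u$ and $v$ is an iterate of $R$ or a constant map, then
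some $\sigma \in PGL(2,\co_p)$ satisfies $|\sigma \circ u| \le M$ and
$|\sigma \circ v| \le M$ on $X$.
\end{lemma}

\begin{proof}
$1.-$ The complement $E$ of the orbit of $X$ is infinite, by the usual
argument. We have $R^{-1}(E) \subset E$, so if $E$ were finite, each of its
points would have a single preimage. This would give three critical points of
multiplicity $d - 1$, whereas the total multiplicity is $2d - 2$.

\smallskip
$2.-$ Let $q$ be the number of holes of $X$. Choose a set $A \subset E$ of
$2q + 1$ points, and let $1/M$ be the least distance between two of them. For
$a \in A$ choose $\sigma_a \in PGL(2,\co_p)$ sending $a$ to $\infty$. The
inequality $|\sigma_a(w)| > M$ means that $\Delta(w,a) < 1/M$. So for each
$w \in \pp$ it holds for at most one $a \in A$.

Say that $a$ is \emph{bad} for $u$ if $\sup_X |\sigma_a \circ u| > M$. A
constant map has at most one bad point. Let $u$ be an iterate, and take a
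coordinate in the source in which $\infty \in X$. The functions
$\sigma_a \circ u$ have no pole in $X$. If $a$ is bad, Lemma~\ref{maximum}
thus gives a hole just outside which $|\sigma_a \circ u| > M$. By the
previous paragraph, one hole cannot serve two points of $A$. So $u$ has at
most $q$ bad points. The same holds for $v$, and some $a \in A$ is bad for
neither.
\end{proof}

\subsection{Proof of the Propagation Property.}\label{sec propagation}
Let $\sigma_k$ be given by Lemma~\ref{bounded} for $u_k$ and $v_k$, and put
$\phi_k = \sigma_k \circ u_k - \sigma_k \circ v_k$. On $X$ we have
$|\phi_k| \le M$ and, by \eqref{compare},
$$
M^{-2} |\phi_k| \le \Delta(u_k,v_k) \le |\phi_k|.
$$
So Proposition~\ref{vitali} applies and gives the conclusion. \qed

\begin{corollary}\label{component}
Let $C$ be the component of $F(R)$ at $x$.
\begin{enumerate}
\item[1.] The iterates of $R$ are equicontinuous at each point of $C$.
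\item[2.] Let $u_k$ and $v_k$ be iterates or constants, and suppose that
$\Delta(u_k,v_k) \to 0$ pointwise on a set having an accumulation point in
$C$. Then this holds pointwise on $C$, and uniformly on every closed ball
lying in an admissible affinoid that contains $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
$1.-$ After an isometric change of coordinate the point is $0$, and a disc
$\{|z| \le r\}$ lies in an admissible affinoid. On this disc,
Lemma~\ref{bounded}, fact~(a) and \eqref{compare} give
$\Delta(R^n(z), R^n(0)) \le M|z|/r$ for all $n$.

\smallskip
$2.-$ The accumulation point lies in an admissible affinoid containing $x$,
so the Propagation Property gives convergence on a neighborhood of $x$. It
then applies to every admissible affinoid containing $x$.
\end{proof}

\section{Periodic components.}
Let $C$ be the component of $F(R)$ at a point $x$, and suppose that
$f(C) = C$, where $f = R^m$. Theorem~A is deduced in Section~\ref{sec thm}
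from the following proposition, whose proof is in Section~\ref{sec limits}.

\begin{proposition}\label{limits}
One of the following holds.
\begin{enumerate}
\item[1.] The iterates $f^n$ converge pointwise on $C$ to an attracting fixed
point of $f$.
\item[2.] For some sequence $\ell_k \to \infty$, the iterates $f^{\ell_k}$
converge pointwise on $C$ to the identity.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{limits}.}\label{sec limits}
By equicontinuity we can choose a disc $B_0 \ni x$, lying in an admissible
affinoid, such that $\diam f^n(B_0) < 1$ for all $n$. By fact~(a), the images
$f^n(B)$ of any disc $B \subset B_0$ are discs. The words ``by propagation''
will refer to part~2 of Corollary~\ref{component}, which gives convergence
pointwise on $C$ and uniformly on $B_0$.

\medskip
$1.-$ \emph{Suppose that $\inf_n \diam f^n(B) = 0$ for some disc
$B \subset B_0$.} Let $n_k \ge 1$ be the first $n$ such that
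$\diam f^n(B) < \frac1k \diam B$. Then
\begin{equation}\label{record}
\diam f^{n_k}(B) \to 0
\qquad \text{and} \qquad
\diam f^{n_k}(B) < \diam f^{n_k - 1}(B).
\end{equation}

\smallskip
$1.1.-$ Take $b \in B$ and put $b_k = f^{n_k}(b)$. We have
$\Delta(f^{n_k}, b_k) \to 0$ on $B$, and so on $C$ by propagation. At the
point $f(b) \in C$ this reads $\Delta(f(b_k), b_k) \to 0$. By part~1 of
Lemma~\ref{elementary} we may pass to a subsequence along which $b_k$ tends
to a fixed point $a$ of $f$. Then $f^{n_k} \to a$ on $C$.

\smallskip
$1.2.-$ Since $C = f(C)$, we also have $f^{n_k - 1} \to a$ on $C$, and by
propagation this convergence is uniform on $B$. If $a$ were not attracting,
then by fact~(b) the map $f$ would not decrease distances on $f^{n_k - 1}(B)$
for large $k$, contrary to \eqref{record}. So $a$ is attracting.

For large $k$ the disc $f^{n_k}(B)$ lies in a neighborhood of $a$ on which
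$f^n \to a$. Therefore $f^n \to a$ on $B$, and by propagation on $C$.

\medskip
$2.-$ \emph{Suppose that $\inf_n \diam f^n(B) > 0$ for every disc
$B \subset B_0$.}

\smallskip
$2.1.-$ We show that $\{f^n(z)\}_{n \ge 0}$ is relatively compact for each
$z \in B_0$. Let $\e > 0$. By equicontinuity and our assumption, there are a
disc $B$ with $z \in B \subset B_0$ and a number $\delta > 0$ such that
$$
\delta \le \diam f^n(B) \le \e \qquad \text{for all } n \ge 0.
$$
Let $g$ be given by part~2 of Lemma~\ref{elementary}. As $f^{n+1}(B)$ is a
disc of diameter at least $\delta$, it contains $g(f^n(B))$. Take a finite
extension $K$ of $\Q_p$ that contains the coefficients of $g$ and a point $w$
of $B$. Then $g^n(w) \in f^n(B) \cap \mathbb{P}(K)$ for all $n$. So every
$f^n(z)$ is within $\e$ of the compact set $\mathbb{P}(K)$. Since $\e$ is
arbitrary, $\{f^n(z)\}_{n \ge 0}$ is totally bounded, and the claim follows
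because $\pp$ is complete.

\smallskip
$2.2.-$ Let $S \subset B_0$ consist of $x$ and of a sequence of distinct
points tending to $x$. By 2.1 and a diagonal argument, there is an increasing
sequence $(n_k)$ such that $f^{n_k}$ converges at every point of $S$. We may
assume that $\ell_k = n_{k+1} - n_k \to \infty$. We have
$\Delta(f^{n_{k+1}}, f^{n_k}) \to 0$ on $S$, and so uniformly on $B_0$ by
propagation.

Let $D$ be a disc centered at $\lim f^{n_k}(x)$, of diameter at most
$\inf_n \diam f^n(B_0)$. For large $k$ we have
$D \subset f^{n_k}(B_0) \subset C$, and hence
$$
\sup_{w \in D} \Delta(f^{\ell_k}(w), w)
\le \sup_{z \in B_0} \Delta(f^{n_{k+1}}(z), f^{n_k}(z)) \longrightarrow 0.
$$
By propagation, $f^{\ell_k}$ converges to the identity on $C$. \qed

\subsection{Proof of Theorem~A.}\label{sec thm}
In the first case of Proposition~\ref{limits}, the limit $a$ is an attracting
periodic point of $R$, and we let $U = \{z \mid f^n(z) \to a\}$ be its basin.
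In the second case $C$ is an open set of recurrent points, and we let
$U = \ce(R)$. In both cases $C \subset U$.

\smallskip
$1.-$ We check that the orbit of $U$ misses infinitely many points. Let $w$
be a fixed point of $R$, chosen in the first case outside the cycle of $a$.
This is possible because $R$ has $d + 1$ fixed points counted with
multiplicity, while an attracting cycle contains at most one, which is then
simple. The set
$$
W = \{z \ne w \mid R^n(z) \to w\}
$$
is infinite. Indeed, if $w$ has a preimage $w' \ne w$, then a chain of
successive preimages of $w'$ consists of distinct points of $W$; and if not,
$w$ is critical, hence attracting. The orbit of $U$ is disjoint from $W$: in
the first case its points are attracted by the cycle of $a$, and in the
second they are recurrent.

\smallskip
$2.-$ By step 1, every open affinoid contained in $U$ is admissible.
Conversely, every admissible affinoid containing $x$ lies in $C \subset U$.
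So $C$ is the analytic component of $x$ in $U$, which settles the second
case. In the first case, the analytic component of $a$ in $U$ is a
neighborhood of $a$, so it contains $f^n(x) \in C$ for large $n$. It is
therefore equal to $C$ (Section~\ref{affinoids}), and $C$ is the immediate
basin of $a$. \qed

\end{document}
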